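\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
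\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title{A short computation of the dualizing complex\\ on the moduli of parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a parabolic subgroup of a connected reductive group over a non-archimedean local field $F$. Hamann and Imai identified the dualizing complex of the stack of $P$-bundles on the Fargues--Fontaine curve with a shift of the sheaf defined by the modulus character of $P$. We give a short proof of their theorem in full generality. The main observation is that a vector bundle with a single automorphism can be reduced to trivial bundles by modifications of length one and extensions. The only character that has to be computed is then the one by which $\GL_n(F)$ scales a Haar measure on $F^n$.
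\end{abstract}

\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$, of either characteristic, with residue field $\mathbb{F}_q$ of characteristic $p$. Fix also a ring $\Lambda$ killed by an integer prime to $p$. For a linear algebraic group $H/F$, we write $\Bun_H$ for the $v$-stack of $H$-bundles on the Fargues--Fontaine curve. Let $P$ be a parabolic subgroup of a connected reductive group $G/F$, with unipotent radical $U$ and Levi quotient $L$. There are natural maps
\[
\Bun_P \xrightarrow{\ \fq_P\ } \Bun_L \longrightarrow \Bun_{L^{\ab}} \cong \bigsqcup_{B(L^{\ab})} [\ast/\ul{L^{\ab}(F)}].
\]
The determinant of the adjoint action on $\Lie(U)$ is a character $\xi_P \colon L^{\ab} \to \Gm$, and $|\xi_P|$ pulls back to the modulus character of $P(F)$. Placing $|\xi_P|$ on every component of $\Bun_{L^{\ab}}$ and pulling back gives a rank one local system $\Delta_P$ on $\Bun_L$. Our aim is a simpler proof of the main theorem of Hamann and Imai \cite[Theorem~3.20]{HI}.

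\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
The stack $\Bun_P$ is cohomologically smooth, and its dualizing complex satisfies
\[
K_{\Bun_P} \cong \fq_P^*(\Delta_P)[2\dim(\Bun_P)]
\]
in $D_{\text{\rm\'et}}(\Bun_P,\Lambda)$. Here the locally constant function $\dim(\Bun_P)$ takes the value $-\deg(\cF \times^P \Lie(U))$ at a $P$-bundle $\cF$.
\end{thm}

The case of a Borel subgroup is due to Hamann \cite[Theorem~1.2]{HamES}. The general case is used to normalize the geometric Eisenstein functors in \cite{HHS}. For the strata $\Bun_G^b$ there is a second argument using Fargues--Scholze parameters, mentioned in \cite{Han} and written out in \cite[\S 4.1]{HI}. For the full theorem we know only the proof in \cite{HI}, together with the shortcut recalled in Remark \ref{rem:credit}.

The core of that proof is the computation of the action of $\GL_n(D_{-\lambda})$, where $D_{-\lambda}$ is a division algebra, on the cohomology of the Banach--Colmez spaces of $\cO(\lambda)^n$ \cite[Lemmas~2.5 and~2.6]{HI}. Five ranges of the slope $\lambda$ are distinguished there. For $0<\lambda\leq 1$, one constructs coordinates adapted to the maximal order of $D_{-\lambda}$. This uses $p$-divisible groups when $F$ is $p$-adic, and a separate calculation in equal characteristic. One then applies the Cartan decomposition and the action of Frobenius on the cohomology of a disc.

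We avoid this computation by treating one automorphism at a time. For a vector bundle $\cE$, let $\cP_{\cE}$ be the stack of $\cE$-torsors. It is the Picard $v$-groupoid denoted by $\cP(\cE[1])$ in \cite{HamJac,HI}.

\begin{prop}[Proposition \ref{prop:key}]\label{prop:introkey}
Let $g$ be an automorphism of a vector bundle $\cE$ on the curve over a geometric point. The stalk of the dualizing complex of $\cP_{\cE}$ at the trivial torsor is $\Lambda[-2\deg\cE]$, and $g$ acts on it by $|\det g|$.
\end{prop}

The proof runs as follows. The fiber of $\cE$ at a closed point is a vector space over an algebraically closed field, so $g$ has an eigenvector in it. Hence $(\cE,g)$ has modifications of length one, both upwards and downwards. These change $\cP_{\cE}$ only by an affine line, so we may assume that $\deg\cE=0$. If $\cE$ is then not semistable, its Harder--Narasimhan filtration reduces us to smaller rank. If it is semistable, it is trivial, and the claim is the change of variables formula on $F^n$.

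Theorem \ref{thm:intro} follows quickly. A formal argument with torsors shows that $K_{\Bun_P}$ is pulled back from an invertible object on $\Bun_L$. Such an object is determined by its restriction to the semistable locus. There it is a family of shifted characters, and a character can be evaluated on one element at a time. The argument is uniform in $F$ and $G$. In particular, it needs no reduction to quasi-split groups, and it yields the dimension formula along the way.

\begin{rem}\label{rem:credit}
Several ingredients come from earlier work. The use of a filtration of $U$ to reach Picard $v$-groupoids is from \cite{HamJac,HI}. The passage to the semistable locus and the role of Haar measures are as in \cite{HI}. For that passage we use the codimension argument (Lemma \ref{lem:extend}) indicated in a footnote of \cite[\S V.5]{FS}. It was given for $\GL_2$ by Wild \cite{Wild} and is sketched in general in \cite[Remark~3.19]{HI}.

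Modifications also appear in \cite[Lemma~2.6]{HI}, following \cite[\S 15.2]{SW}, in the form $\cO(\lambda-1)\subset\cO(\lambda)$. Those are equivariant for all automorphisms, but they preserve the slope modulo $\ZZ$. What is new here is to let the modification depend on $g$, which makes the induction on the rank possible. No result of \cite{HI} is used in our proofs.
\end{rem}

In \S\ref{sec:Picard}, we prove Proposition \ref{prop:introkey}. In \S\ref{sec:BunP}, we deduce Theorem \ref{thm:intro}. In \S\ref{sec:app}, we record two extensions which the method gives with no further work.

\subsection*{Notation}
\begin{itemize}
\item The ring $\Lambda$ is a finite product of rings killed by prime powers. We may therefore assume that it is killed by a power of a prime $\ell\neq p$.
\item We fix a uniformizer $\varpi$ of $F$. The character $|\cdot|\colon F^\times\to\Lambda^\times$ is unramified, with $|\varpi|=q^{-1}$.
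\item We work over $\ast=\Spd\ol{\mathbb{F}}_q$. A \emph{stack} is a decent $v$-stack, and $D(Z)=D_{\text{\'et}}(Z,\Lambda)$. As in \cite{HI}, we use the six functors of \cite{Sch,GHW} for fine maps of stacks.
\item \emph{Smooth} means $\ell$-cohomologically smooth. For a fine map $f\colon Y\to Z$, we put $K_{Y/Z}=f^!\Lambda$ and $K_Y=K_{Y/\ast}$.
\item An object of $D(Z)$ is \emph{invertible} if it is locally a shift of $\Lambda$. It is a \emph{rank one local system} if the shift is zero everywhere. A smooth map has dimension $d$ if $K_{Y/Z}$ is locally $\Lambda[2d]$.
\item $X_T$ is the Fargues--Fontaine curve over a perfectoid space $T$. Torsors on it are taken in the \'etale topology. A \emph{vector bundle over} a stack $Z$ is a map $Z\to\Bun_{\GL_n}$, that is, a compatible family of bundles $\cE_T$ on $X_T$ for $T\to Z$. We write $\cH^i(\cE)$ for the $v$-sheaf associated with $T\mapsto H^i(X_T,\cE_T)$.
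\end{itemize}

\subsection*{Quoted results}
We use the following foundational facts, all of which also underlie \cite{HI}.
\begin{itemize}
\item[(Q1)] \emph{Smooth maps.} They are stable under composition and base change. If $f\colon Y\to Z$ is smooth, then $K_{Y/Z}$ is invertible and commutes with any base change, and $f^!\cong K_{Y/Z}\otimes f^*$. A map between stacks that are fine over a common base is fine. A fine map that becomes smooth after a surjective base change is smooth. The affine line is smooth of dimension $1$. See \cite[\S\S 22--24]{Sch} for representable maps; one passes to stacks by means of charts, as in \cite[\S IV.1]{FS} and \cite{GHW}.

\item[(Q2)] \emph{Vector bundles.} Let $\cE$ be a vector bundle on $X_T$, with $T$ affinoid. Then $H^2(X_T,\cE)=0$, and $\cE(N)$ is globally generated for $N\gg0$. If all slopes of $\cE$ are positive, then $\cH^1(\cE)=0$, and $\cH^0(\cE)$ is a locally spatial diamond, separated and smooth over $T$. We have $\cH^0(\cO)=\ul{F}$ and $\cH^1(\cO)=0$. Over a geometric point, a semistable bundle of degree $0$ is trivial. See \cite[\S\S II.2--II.3]{FS}, in particular II.2.5, II.2.6, II.2.14, II.3.4 and II.3.5.

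\item[(Q3)] \emph{Representability.} For a smooth linear algebraic group $H/F$, the $v$-stack $\Bun_H$ is decent and fine over $\ast$. Indeed, choose $H\subset\GL_n$. The fiber of $\Bun_H\to\Bun_{\GL_n}$ over $\cF$ is the space of sections of the smooth quasi-projective space $\cF/H$. By the representability part of \cite[Theorem~IV.4.2]{FS} and its proof, this fiber is a locally spatial diamond, compactifiable and locally of finite transcendence dimension over the base (cf.\ \cite{HamJac}).

\item[(Q4)] \emph{Reductive groups.} For $L/F$ connected reductive, $\Bun_L$ is smooth of dimension $0$. For $b$ in the Kottwitz set $B(L)$, with Newton point $\nu_b$, put $d_b=\langle2\rho_L,\nu_b\rangle\in\ZZ_{\geq0}$, where $2\rho_L$ is the sum of the positive roots. The stratum $\Bun_L^b$ is smooth of dimension $-d_b$, and $\bigcup_{b'\leq b}\Bun_L^{b'}$ is open. We have $d_b=0$ exactly when $b$ is basic, and then $\Bun_L^b\cong[\ast/\ul{L_b(F)}]$ for an inner form $L_b$ of $L$. See \cite[III.2.3, III.2.7, III.4.5, IV.1.19, IV.1.22]{FS}.

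\item[(Q5)] \emph{Classifying stacks.} Let $J$ be a closed subgroup of some $\GL_m(F)$. Taking the stalk at the base point, with the action of its automorphism group $J$, identifies $D([\ast/\ul{J}])$ with the derived category of smooth representations of $J$. The same holds over a geometric point \cite[Theorem~V.1.1]{FS}. The stack $[\ast/\ul{J}]$ is smooth. Its dualizing complex is the dual of the module of $\Lambda$-valued left Haar measures, placed in degree $0$, with $J$ acting by conjugation (\cite[Example~IV.1.9]{FS}, \cite[\S 4.2]{HKW}). Evaluation on an open pro-$p$ subgroup $J_0$ generates this dual, so it is the character
\[
\delta_J(h)=\vol(hJ_0h^{-1})/\vol(J_0).
\]

\item[(Q6)] \emph{The unipotent radical.} There is a filtration $U=U_0\supset\cdots\supset U_r=\{1\}$ by smooth normal subgroups of $P$ such that each $V_i=U_i/U_{i+1}$ is a vector group, on which $P$ acts linearly through $L$ \cite[XXVI, Proposition~2.1]{SGA3}.
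\end{itemize}

\section{Automorphisms of Picard $v$-groupoids}\label{sec:Picard}

\begin{defn}
For a vector bundle $\cE$ over a stack $Z$, let $\cP_{\cE}\to Z$ be the $v$-stack sending $T\to Z$ to the groupoid of $\cE_T$-torsors on $X_T$. Let $e\colon Z\to\cP_{\cE}$ be the section given by the trivial torsor. We put
\[
\omega(\cE)=e^*K_{\cP_{\cE}/Z}\in D(Z).
\]
\end{defn}

The map $\cP_{\cE}\to Z$ is smooth by Lemma \ref{lem:smooth} below. Hence $\omega(\cE)$ is invertible and commutes with pullback in $Z$.

Let $C$ be a complete algebraically closed non-archimedean field over $\ol{\mathbb{F}}_q$. We put $S=\Spa(C,\cO_C)$ and
\[
\cB=[S/\ul{\ZZ}],
\]
where $\ZZ$ acts trivially. A map $\cB\to Z$ is a point of $Z(S)$ together with an automorphism, namely the image of $1\in\ZZ$. Thus a vector bundle over $\cB$ is a pair $(\cE,g)$, where $\cE$ is a vector bundle on $X_S$ and $g\in\Aut(\cE)$. Note that $\det g\in H^0(X_S,\cO)^\times=F^\times$. For $c\in\Lambda^\times$, let $\Lambda\langle c\rangle$ be the rank one local system on $\cB$ on whose stalk $1\in\ZZ$ acts by $c$. This section is devoted to the following formula.

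\begin{prop}\label{prop:key}
For every vector bundle $(\cE,g)$ over $\cB$, there is an isomorphism
\[
\omega(\cE,g)\cong\Lambda\langle|\det g|\rangle[-2\deg\cE]
\]
in $D(\cB)$.
\end{prop}

We begin with some formal lemmas. Only the following weak form of the notion of a torsor is needed.

\begin{defn}
Let $\cA\to Z$ be a map of stacks with a section $e$. A surjective map $f\colon Y\to Z$ is a \emph{torsor under} $\cA$ if there is an isomorphism $Y\times_ZY\cong Y\times_Z\cA$ which commutes with the first projections and carries the diagonal to $(\id,e\circ f)$.
\end{defn}

The next lemma is the usual argument with invariant differentials.

\begin{lem}\label{lem:torsor}
Assume that $\cA\to Z$ is smooth and that the fine map $f\colon Y\to Z$ is a torsor under $\cA$. Then $f$ is smooth, and $K_{Y/Z}\cong f^*e^*K_{\cA/Z}$.
\end{lem}
\begin{proof}
The base change $\pr_1\colon Y\times_ZY\to Y$ of $f$ along itself is also a base change of $\cA\to Z$. So $f$ is smooth by (Q1). Using base change twice, we get
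\begin{align*}
K_{Y/Z}\cong\diag^*\pr_2^*K_{Y/Z}&\cong\diag^*K_{Y\times_ZY/Y}\\
&\cong(\id,e\circ f)^*K_{Y\times_Z\cA/Y}\cong f^*e^*K_{\cA/Z}.\qedhere
\end{align*}
\end{proof}

\begin{lem}[{cf.\ \cite[\S 3]{HamJac}}]\label{lem:smooth}
For a vector bundle $\cE$ over a stack $Z$, the map $\cP_{\cE}\to Z$ is a smooth map of stacks.
\end{lem}
\begin{proof}
The map is a base change of $\Bun_{\mathbb{G}_{\mathrm a}^n\rtimes\GL_n}\to\Bun_{\GL_n}$, so it is a fine map of stacks by (Q1) and (Q3). We may therefore assume that $Z$ is affinoid perfectoid. Choose $N>0$ such that $\cE^\vee(N)$ is globally generated. Dualizing gives an exact sequence of vector bundles
\[
0\to\cE\to\cE_1\to\cE_2\to0,\qquad \cE_1=\cO(N)^m.
\]
All slopes of $\cE_1$ and $\cE_2$ are at least $N$. Since $\cH^1(\cE_1)=0$, we have $\cP_{\cE}\cong[\cH^0(\cE_2)/\cH^0(\cE_1)]$. By (Q2), this is the quotient of a smooth diamond by a smooth group, so it is smooth.
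\end{proof}

\begin{lem}\label{lem:extension}
Let $1\to V\to H\to H'\to1$ be an exact sequence of smooth linear algebraic groups over $F$, where $V$ is a vector group on which $H'$ acts linearly. Let $\cV$ be the associated vector bundle over $\Bun_{H'}$. Then $f\colon\Bun_H\to\Bun_{H'}$ is smooth, and
\[
K_{\Bun_H/\Bun_{H'}}\cong f^*\omega(\cV).
\]
\end{lem}
\begin{proof}
The map $f$ is fine by (Q1) and (Q3). By Lemmas \ref{lem:torsor} and \ref{lem:smooth}, it suffices to show that it is a torsor under $\cP_{\cV}$.

Let $T$ be affinoid. The local lifts to $H$ of an $H'$-bundle on $X_T$ form a gerbe banded by $\cV_T$. This gerbe is neutral because $H^2(X_T,\cV_T)=0$. So $f$ is surjective.

A $T$-point of $\Bun_H\times_{\Bun_{H'}}\Bun_H$ consists of two $H$-bundles $\cF_1$, $\cF_2$ and an isomorphism $\alpha\colon\cF_1/V\cong\cF_2/V$. The local lifts of $\alpha$ to isomorphisms $\cF_1\cong\cF_2$ form a torsor $\cT$ under
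\[
\ker\bigl(\ul{\Aut}(\cF_1)\to\ul{\Aut}(\cF_1/V)\bigr)=\cV_T.
\]
The map $(\cF_1,\cF_2,\alpha)\mapsto(\cF_1,\cT)$ is an isomorphism, whose inverse twists $\cF_1$ by $\cT$. Along the diagonal, the identity of $\cF_1$ trivializes $\cT$.
\end{proof}

Fix a classical point $x$ of $X_S$. Its residue field $C^\sharp$ is an untilt of $C$, and is therefore algebraically closed.

\begin{lem}\label{lem:rules}
Let $(\cE,g)$ be a vector bundle over $\cB$, and let $\cE'\subset\cE$ be a locally free subsheaf with $g\cE'=\cE'$.
\begin{enumerate}
\item If $\cE''=\cE/\cE'$ is a vector bundle, then $\omega(\cE,g)\cong\omega(\cE',g)\otimes\omega(\cE'',g)$.
\item If $\cE/\cE'$ has length one and is supported at $x$, then $\omega(\cE',g)\cong\omega(\cE,g)[2]$.
\end{enumerate}
\end{lem}
\begin{proof}
All Picard $v$-groupoids in this proof are formed over $\cB$.

(1) The pair $\cE'\subset\cE$ defines a map $\cB\to\Bun_Q$, where $Q\subset\GL(W)$ is the stabilizer of a subspace $W'$ of a vector space $W$. The map $f\colon\cP_{\cE}\to\cP_{\cE''}$ is the base change to $\cB$ of
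\[
\Bun_{W\rtimes Q}\to\Bun_{(W/W')\rtimes Q}.
\]
By Lemma \ref{lem:extension}, $f$ is smooth and $K_{\cP_{\cE}/\cP_{\cE''}}$ is the pullback of $\omega(\cE',g)$. Now pull back the isomorphism
\[
K_{\cP_{\cE}/\cB}\cong K_{\cP_{\cE}/\cP_{\cE''}}\otimes f^*K_{\cP_{\cE''}/\cB}
\]
along $e$, noting that $f$ preserves the trivial torsor.

(2) Identify $\cE/\cE'$ with $C^\sharp$, and let $a$ be the scalar by which $g$ acts on it. Put
\[
\cA=[(\mathbb{A}^1_{C^\sharp})^\diamond/\ul{\ZZ}]\to\cB,
\]
where $1\in\ZZ$ acts by $a$. The pullback of $K_{\cA/\cB}$ to the zero section is $\Lambda\langle c\rangle[2]$ for some $c\in\Lambda^\times$. The action of $\ZZ$ factors through the scaling action of $\Gm$, so $c$ is the value at $a$ of a locally constant homomorphism $(\mathbb{G}_{\mathrm{m},C^\sharp})^\diamond\to\ul{\Lambda^\times}$. Since $\Gm$ is connected, $c=1$.

Consider $f\colon\cP_{\cE'}\to\cP_{\cE}$, which is fine by (Q1). Let $T$ be affinoid over $S$, with untilt $T^\sharp$ over $C^\sharp$. The reductions to $\cE'_T$ of an $\cE_T$-torsor $\cT$ are the sections of $\cT/\cE'_T$. This quotient is a torsor under $\cE_T/\cE'_T=\cO_{T^\sharp}$, and it is trivial because $T^\sharp$ is affinoid. Thus $f$ is a torsor under $\cA\times_{\cB}\cP_{\cE}$. By Lemma \ref{lem:torsor}, $f$ is smooth with dualizing complex $\Lambda[2]$. Hence $K_{\cP_{\cE'}/\cB}\cong f^*K_{\cP_{\cE}/\cB}[2]$, and we again pull back along $e$.
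\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We use induction on the rank $n$ of $\cE$. The case $n=0$ is clear, so let $n\geq1$.

\emph{Reduction to degree $0$.} In the situation of Lemma \ref{lem:rules}~(2), we have $\deg\cE'=\deg\cE-1$. Moreover, $g$ has the same determinant on $\cE'$ and on $\cE$, since these bundles agree away from $x$. So the proposition holds for $(\cE',g)$ if and only if it holds for $(\cE,g)$.

As $C^\sharp$ is algebraically closed, $g$ stabilizes a hyperplane in the fiber of $\cE$ at $x$. The preimage of this hyperplane is a $g$-stable subsheaf of $\cE$ of colength one. Applying this to $\cE^\vee$ and dualizing, we also embed $(\cE,g)$ with colength one in another such pair. We can thus lower or raise the degree by one without changing the rank. After finitely many steps, we may assume that $\deg\cE=0$.

\emph{The unstable case.} If $\cE$ is not semistable, the first step $\cE'$ of its Harder--Narasimhan filtration is a $g$-stable subbundle with $0\neq\cE'\neq\cE$. The proposition holds for $\cE'$ and $\cE/\cE'$ by induction. Degrees add and determinants multiply, so it holds for $\cE$ by Lemma \ref{lem:rules}~(1).

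\emph{The semistable case.} By (Q2), we may take $\cE=\cO^n$ and $g\in\GL_n(F)$. Since $\cH^0(\cO)=\ul{F}$ and $\cH^1(\cO)=0$, the map $\cP_{\cE}\to\cB$ is
\[
[S/\ul{J}]\to[S/\ul{\ZZ}],\qquad J=F^n\rtimes\ZZ,
\]
where $1\in\ZZ$ acts on $F^n$ by $g$. The section $e$ is induced by $\ZZ\subset J$. The group $J$ is a closed subgroup of $\GL_{n+2}(F)$ via
$(v,m)\mapsto\left(\begin{smallmatrix}g^m&v\\0&1\end{smallmatrix}\right)\oplus(\varpi^m)$.
By (Q5), we have $K_{\cB/S}\cong\Lambda$, and hence $K_{\cP_{\cE}/\cB}\cong K_{[S/\ul{J}]/S}\cong\delta_J$. The value of $\delta_J$ at the generator $1$ of $\ZZ$ is
\[
\vol(g\cO_F^n)/\vol(\cO_F^n)=|\det g|.\qedhere
\]
\end{proof}

\begin{rem}
For $\cE=\cO(1/2)$, a single modification leads to $\cO^2$. The group $\Aut(\cE)$ acts irreducibly on the fiber at $x$, so no such modification is stable under all of it. This is the reason for working over $\cB$.
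\end{rem}

\section{Structure of the dualizing complex on $\Bun_P$}\label{sec:BunP}

\subsection{Modulus character and the unipotent radical}

Take $U_i$ and $V_i$ as in (Q6). Let $\cV_i$ be the vector bundle over $\Bun_L$ attached to the representation $V_i$. We put
\[
\Omega=\bigotimes_{i=0}^{r-1}\omega(\cV_i)\in D(\Bun_L),\qquad d_P=-\sum_{i=0}^{r-1}\deg\cV_i .
\]
The $V_i$ are the graded pieces of a $P$-stable filtration of $\Lie(U)$. Hence $\xi_P=\prod_i\det V_i$, and the pullback of the locally constant function $d_P$ to $\Bun_P$ is $\cF\mapsto-\deg(\cF\times^P\Lie(U))$.

\begin{prop}\label{prop:descent}
The map $\fq_P$ is smooth, and the following hold.
\begin{enumerate}
\item We have $K_{\Bun_P}\cong\fq_P^*(\Omega\otimes K_{\Bun_L})$.
\item For every $C$ and every map $z\colon\cB\to\Bun_L$, we have $z^*\Omega\cong z^*(\Delta_P[2d_P])$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\fq_P$ is the composite of the maps $\Bun_{P/U_{i+1}}\to\Bun_{P/U_i}$. By Lemma \ref{lem:extension}, the $i$-th of these is smooth, and its dualizing complex is the pullback of $\omega(\cV_i)$. With (Q1), this gives the smoothness of $\fq_P$ and (1).

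For (2), let $z$ correspond to an $L$-bundle on $X_S$ with an automorphism $g$. The induced automorphism of the associated $L^{\ab}$-bundle is an element $g^{\ab}\in L^{\ab}(F)$. By definition, $z^*\Delta_P=\Lambda\langle|\xi_P(g^{\ab})|\rangle$. Since $\xi_P(g^{\ab})=\prod_i\det(g\mid z^*\cV_i)$, the claim follows from Proposition \ref{prop:key} applied to each $z^*\cV_i$.
\end{proof}

\subsection{Local systems on $\Bun_L$ and proof of the main theorem}

Let $\Bun_L^{\sst}$ be the semistable locus, which is the disjoint union of the basic strata. The next lemma is the argument of Fargues--Scholze and Wild mentioned in Remark \ref{rem:credit}.

\begin{lem}\label{lem:extend}
For a rank one local system $A$ on $\Bun_L$, the restriction map
\[
H^0(\Bun_L,A)\to H^0(\Bun_L^{\sst},A)
\]
is bijective. In particular, if $A$ is trivial on $\Bun_L^{\sst}$, then it is trivial.
\end{lem}
\begin{proof}
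Let $Y_m$ be the union of the strata $\Bun_L^b$ with $d_b\leq m$. Note that $b'<b$ implies $d_{b'}<d_b$. By (Q4), the $Y_m$ therefore form an increasing open cover of $\Bun_L$ with $Y_0=\Bun_L^{\sst}$. Likewise, for $m\geq1$, the closed complement $i\colon Z_m\hookrightarrow Y_m$ of $Y_{m-1}$ is the disjoint union of the strata with $d_b=m$, each of which is open in $Z_m$.

Thus $Y_m$ and $Z_m$ are smooth, of dimensions $0$ and $-m$. As $A\otimes K_{Y_m}^{-1}$ is invertible, we have
\[
i^!A\cong i^!K_{Y_m}\otimes i^*(A\otimes K_{Y_m}^{-1})\cong K_{Z_m}\otimes i^*(A\otimes K_{Y_m}^{-1}).
\]
This object sits in cohomological degree $2m\geq2$. The triangle
\[
R\Gamma(Z_m,i^!A)\to R\Gamma(Y_m,A)\to R\Gamma(Y_{m-1},A)
\]
then gives $H^0(Y_m,A)\cong H^0(Y_{m-1},A)$. The first claim follows by taking the limit over $m$.

For the second claim, extend a trivializing section of $A$ over $\Bun_L^{\sst}$, and the inverse section of $A^{-1}$, to all of $\Bun_L$. The product of the two extensions is $1$, by the first claim for $\Lambda$.
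\end{proof}

\begin{thm}\label{thm:main}
The stack $\Bun_P$ is smooth of dimension $d_P\circ\fq_P$, and
\[
K_{\Bun_P}\cong\fq_P^*(\Delta_P)[2\dim(\Bun_P)]
\]
in $D(\Bun_P)$.
\end{thm}
\begin{proof}
Smoothness follows from Proposition \ref{prop:descent} and (Q4). By Proposition \ref{prop:descent}~(1), it remains to show that the invertible object
\[
A=K_{\Bun_L}\otimes\Omega\otimes\Delta_P^{-1}[-2d_P]
\]
is isomorphic to $\Lambda$. By Proposition \ref{prop:descent}~(2), we have
\begin{equation}\label{eq:pointwise}
z^*A\cong z^*K_{\Bun_L}\qquad\text{for every } z\colon\cB\to\Bun_L .
\end{equation}
Since $\Bun_L$ has dimension $0$, all stalks of $A$ lie in degree $0$. So $A$ is a rank one local system.

Let $b\in B(L)$ be basic. By (Q4) and (Q5), the restriction of $A$ to $\Bun_L^b$ is a smooth character $\chi$ of $L_b(F)$. The restriction of $K_{\Bun_L}$ is $\delta_{L_b(F)}$, which is trivial because $L_b(F)$ is unimodular. Each $g\in L_b(F)$ defines a map $z\colon\cB\to\Bun_L^b$, and \eqref{eq:pointwise} for this map says that $\chi(g)=1$. Hence $A$ is trivial on $\Bun_L^{\sst}$, and Lemma \ref{lem:extend} gives $A\cong\Lambda$.
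\end{proof}

For $P=G$, the theorem gives $K_{\Bun_G}\cong\Lambda$, which is \cite[Proposition~3.18]{HI}.

\section{Applications}\label{sec:app}

We first describe the dualizing complex of a Picard $v$-groupoid in an arbitrary family. For bundles attached to isocrystals, this is \cite[Proposition~2.4]{HI}. Given a vector bundle $\cE$ over $Z$, let $|\det\cE|$ be the pullback along $\det\cE\colon Z\to\Bun_{\Gm}$ of the local system which is $|\cdot|$ on every component.

\begin{cor}
Let $\cE$ be a vector bundle over a stack $Z$, and let $\pi\colon\cP_{\cE}\to Z$ be the structure map. Then
\[
K_{\cP_{\cE}/Z}\cong\pi^*\bigl(|\det\cE|[-2\deg\cE]\bigr).
\]
\end{cor}
\begin{proof}
The stack $\cP_{\cE}$ is a torsor under itself, so $K_{\cP_{\cE}/Z}\cong\pi^*\omega(\cE)$ by Lemma \ref{lem:torsor}. By base change, we may assume that $\cE$ is the universal bundle over $\Bun_{\GL_n}$. By Proposition \ref{prop:key}, the object $\omega(\cE)\otimes|\det\cE|^{-1}[2\deg\cE]$ is a rank one local system whose character on each basic stratum is trivial. It is therefore trivial by Lemma \ref{lem:extend}.
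\end{proof}

Finally, the ambient group $G$ entered \S\ref{sec:BunP} only through (Q6).

\begin{cor}
Assume that $F$ has characteristic $0$. Then Theorem \ref{thm:main} holds for every connected linear algebraic group $P/F$, where $U$ is its unipotent radical, $L=P/U$, and $\Delta_P$ is defined by the same formula.
\end{cor}
\begin{proof}
In characteristic $0$, commutative unipotent groups are vector groups and their automorphisms are linear. So the descending central series of $U$ satisfies (Q6), and the proofs in \S\ref{sec:BunP} apply without change.
\end{proof}

\begin{thebibliography}{HamES}

\bibitem[FS]{FS}
L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GHW]{GHW}
D.~Gulotta, D.~Hansen and J.~Weinstein, \emph{An enhanced six-functor formalism for diamonds and v-stacks}, arXiv:2202.12467.

\bibitem[Ham1]{HamJac}
L.~Hamann, \emph{A Jacobian criterion for Artin $v$-stacks}, arXiv:2209.07495.

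\bibitem[Ham2]{HamES}
L.~Hamann, \emph{Geometric Eisenstein series, intertwining operators, and Shahidi's constant term formula}, arXiv:2209.08175.

\bibitem[HHS]{HHS}
L.~Hamann, D.~Hansen and P.~Scholze, \emph{Geometric Eisenstein series I: finiteness theorems}, arXiv:2409.07363.

\bibitem[HI]{HI}
L.~Hamann and N.~Imai, \emph{Dualizing complexes on the moduli of parabolic bundles}, arXiv:2401.06342.

\bibitem[Han]{Han}
D.~Hansen, \emph{Beijing notes on the categorical local Langlands conjecture}, arXiv:2310.04533.

\bibitem[HKW]{HKW}
D.~Hansen, T.~Kaletha and J.~Weinstein, \emph{On the Kottwitz conjecture for local shtuka spaces}, Forum Math.\ Pi \textbf{10} (2022), e13.

\bibitem[Sch]{Sch}
P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Mathematics 153, Springer, 1970.

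\bibitem[SW]{SW}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Annals of Mathematics Studies 207, Princeton University Press, 2020.

\bibitem[Wil]{Wild}
R.~Wild, Master's thesis, as reported in \cite[Remark~3.19]{HI}.

\end{thebibliography}

\end{document}
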